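\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sym}{sym}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Poisson variance for Super-Golden-Gates\\ and sums of four squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be the set of circuits of a given $T$-count in a Super-Golden-Gate set, or the set of representations of an arbitrary odd integer as a sum of four squares, and put $N=|S|$. We prove that the number of points of $S$ in a random ball of volume $V$ has variance asymptotic to $NV$, as for independent random points. This holds for all $V\le N^{-3/4-\delta}$, that is, up to the size of the big holes. It follows that $S$ almost covers as soon as $NV\to\infty$, with no loss of a logarithm or of a divisor function, and that its pair correlation is Poissonian. For the icosahedral gates the mean $T$-count exceeds the counting bound by at most $15/29+o(1)$. All results are unconditional.
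\end{abstract}

\section{Introduction}

A one-qubit gate is an element of $G=PU(2)$, and a finite gate set is judged by how evenly its short circuits spread over $G$. Parzanchevski and Sarnak \cite{PS18}, building on \cite{LPS87,Sar15}, constructed \emph{Super-Golden-Gates}. Each such set consists of a finite group $C$ and an involution $T$, and its circuits cover almost all of $G$ nearly as economically as random points. Their proof bounds a variance by means of the Ramanujan conjectures. In this paper we compute that variance.

The gates come from quaternions. Let $K$ be $\Q$, $\Q(\sqrt2)$ or $\Q(\sqrt5)$, with ring of integers $R$, and let $D$ be the Hamilton quaternions over $K$. Let $\cO\subset D$ be either the Lipschitz order (for $K=\Q$), or an Eichler order of squarefree level and class number one; maximal orders are included. Call $n\in R$ \emph{admissible} if it is totally positive and prime to the reduced discriminant $\fn$ of $\cO$. A fixed real place of $K$ maps $D^\times$ to $G$, and we put
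\[
S(n)=\text{the image in $G$ of }\{x\in\cO:\nr(x)=n\},\qquad C=S(1).
\]
For the Lipschitz order, $S(n)$ is the set of integer solutions, up to sign, of
\begin{equation}\label{four}
x_1^2+x_2^2+x_3^2+x_4^2=n,\qquad n\text{ odd}.
\end{equation}
If $\varpi$ is an admissible prime of norm $q$, then $\Gamma=\bigcup_tS(\varpi^t)$ is a group acting transitively on a $(q+1)$-regular tree. Write $\Gamma_t$ and $\Gamma_{\le t}$ for the sets of elements which move the origin a distance $t$, or at most $t$. The first five rows of the following table are the five gate sets of \cite[\S1]{PS18}. In every row, $t$ is the $T$-count (see Section~\ref{examples}).
\begin{center}
\begin{tabular}{lllrr}
Gate set & $K$ & $\cO$ & $|C|$ & $q$\\ \hline
Pauli & $\Q$ & Lipschitz & 4 & 3\\
Minimal Clifford & $\Q(\sqrt2)$ & level of norm 7 & 3 & 2\\
Tetrahedral & $\Q$ & Hurwitz & 12 & 11\\
Octahedral & $\Q(\sqrt2)$ & maximal & 24 & 23\\
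Icosahedral & $\Q(\sqrt5)$ & icosians & 60 & 59\\
Usual Clifford plus $T$ & $\Q(\sqrt2)$ & maximal & 24 & 2
\end{tabular}
\end{center}

Give $G$ its Haar probability measure $\mu$ and the metric $d(x,y)=\arccos(|\tr x^*y|/2)$. For a finite set $S\subset G$ let $Z_{S,\eps}(x)$ be the number of its points within distance $\eps$ of $x$. If $N=|S|$ and $V\asymp\eps^3$ is the volume of a ball of radius $\eps$, the mean of $Z_{S,\eps}$ is $\lambda=NV$. The uncovered part of $G$ has measure
\[
u(S,V)=\mu\{x:Z_{S,\eps}(x)=0\}.
\]
For random points and small balls the variance is asymptotic to $\lambda$, and $u\to0$ exactly when $\lambda\to\infty$. In \cite{PS18} it is shown that $u\to0$ for the gates when $\lambda/(\log N)^2\to\infty$. For \eqref{four} the corresponding loss is a divisor function of $n$, which can be as large as $\exp(c\log n/\log\log n)$. Our main result is the following.

\begin{thm}\label{main}
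For every $\delta>0$ there is $\eta>0$ with the following property. Let $S$ be $S(n)$ with $n$ admissible, or $\Gamma_t$, or $\Gamma_{\le t}$. If $N\le V^{-4/3+\delta}$, then
\[
\int_G\bigl(Z_{S,\eps}(x)-NV\bigr)^2\,d\mu(x)=NV\bigl(1+O(V^\eta)\bigr).
\]
The implied constant depends only on $\cO$ and $\delta$.
\end{thm}

The exponent $4/3$ is the one attached to the big holes. There are empty balls of volume about $N^{-3/4}$, and it is conjectured that all balls of volume $N^{-3/4+\delta}$ are hit \cite{Sar15,BKS19}. So, up to $\delta$, Theorem~\ref{main} covers every scale at which something is expected to be left uncovered.

\begin{cor}\label{cover}
There is $\eta_0>0$ such that for all these sets $S$ and all $0<V\le1$,
\[
1-\lambda\le u(S,V)\le\frac1{1+\lambda}+O(N^{-\eta_0}).
\]
In particular, the solutions of \eqref{four} almost cover whenever $V|S(n)|\to\infty$, whatever the factorization of $n$.
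\end{cor}

\begin{cor}\label{pairs}
Fix $s>0$, and let $r$ be the radius of a ball of volume $s/N$. As $N\to\infty$, the number of ordered pairs of distinct points of $S$ at distance at most $r$ is $(s+o(1))N$.
\end{cor}

Bourgain, Rudnick and Sarnak \cite{BRS} observed that the solutions of \eqref{four} differ from random points in their least spacing and in their covering radius. Corollary~\ref{pairs} shows that pairs at the mean spacing do not detect this.

For the gates we draw two further conclusions. Let $t_\eps(x)$ be the least $t$ for which $d(x,\Gamma_t)\le\eps$. Any gate set having at most $|\Gamma_{\le t}|$ circuits of cost at most $t$, for every $t$, has mean cost at least
\[
m(\eps)=\sum_{t\ge0}\max\bigl(0,\,1-V|\Gamma_{\le t}|\bigr).
\]

\begin{cor}\label{tcount}
As $\eps\to0$,
\[
m(\eps)\le\int_Gt_\eps\,d\mu\le m(\eps)+\frac12+\frac1{q-1}+o(1).
\]
Thus no gate set made of a group of order at most $60$ and an involution saves more than $15/29+o(1)$ of a $T$ gate, on average, over the icosahedral one.
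\end{cor}

\begin{cor}\label{khin}
Let $\eps_t$ be any positive numbers. The set of $x\in G$ with $d(x,\Gamma_t)\le\eps_t$ for infinitely many $t$ has measure $0$ if $\sum q^t\eps_t^3$ converges, and measure $1$ if it diverges.
\end{cor}

The closest earlier work concerns graphs. Nestoridi and Sarnak \cite{NS} removed the analogous logarithm from the almost diameter of Ramanujan graphs, and bounded the variance up to a constant factor when the girth is large. Their Chebyshev polynomial arguments adapt to the gates and give $u\ll1/\lambda$. So for prime powers the new content of Corollary~\ref{cover} is the constant, while for general $n$ it is the threshold itself, since those arguments lose a constant factor at each prime divisor of $n$. They also conjectured the exact asymptotics of the variance. Theorem~\ref{main} is the analogue of that conjecture for $G$ in the range $N\le V^{-4/3+\delta}$; their full range corresponds to $N<V^{-2}$. Sarnak and Zubrilina \cite{SZ} treated arithmetic Ramanujan graphs by applying the Petersson formula in the level aspect, and we follow that strategy in the weight aspect. Khintchine-type theorems in great generality, derived from spectral gaps, are due to Ghosh, Gorodnik and Nevo \cite{GGN14}.

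The variance is a sum of traces of Hecke operators of index up to $N^2$, on forms of weight about $k=1/\eps$. A lattice point count evaluates such sums for indices up to about $k^4$, but the mean spacing $\lambda\asymp1$ already calls for $k^6$. We reach $k^{8-\delta}$. The average over the weight, which is supplied by the ball itself, shortens the sum of Kloosterman sums in the Petersson formula by a factor $k^2$, as in Iwaniec, Luo and Sarnak \cite{ILS00}. Weil's bound then suffices, provided that the harmonic weights are removed by a very short Dirichlet polynomial. This is done in the manner of \cite{KM99,Luo99}.

One would most like to know whether $u\to e^{-\lambda}$ for fixed $\lambda$. We do not prove this, nor even that $u$ stays away from $0$ for each fixed $\lambda\ge1$; the second moment cannot decide either question. We also make no claim about the largest hole or about navigation.

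Section~\ref{hecke} expresses covariances as traces, and Section~\ref{traces} evaluates the traces. Theorem~\ref{main} and its first two corollaries are proved in Section~\ref{strong}. Section~\ref{gates} returns to the gates.

\section{Quaternions and Hecke operators}\label{hecke}

\subsection{Spheres and newforms}

The three fields have narrow class number one. Every ideal has a totally positive generator, and every totally positive unit is a square. We write $\Nm$ for the absolute norm, $\tau(n)$ for the number of ideal divisors of $n$, and $\sigma(n)$ for the sum of their norms. Put $w=|C|$. Since $\cO$ has class number one,
\[
|S(n)|=w\,\sigma(n).
\]
We have $S(\varpi^{t-2})\subset S(\varpi^t)$, and these sets are disjoint for exponents of opposite parity. With the convention that negative exponents give the empty set,
\begin{equation}\label{spheres}
\Gamma_t=S(\varpi^t)\setminus S(\varpi^{t-2}),\qquad
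\Gamma_{\le t}=S(\varpi^t)\sqcup S(\varpi^{t-1}).
\end{equation}
In particular $|\Gamma_t|=w(q+1)q^{t-1}$ for $t\ge1$.

Throughout, $\ell$ is a positive odd integer and $\rho_\ell$ is the irreducible representation of $G$ of dimension $\ell$. A \emph{newform of type $\ell$} is a holomorphic cuspidal newform with trivial central character, of weight $\ell+1$ if $K=\Q$, and of weight $(\ell+1,2)$ otherwise. Its normalized Hecke eigenvalues satisfy
\begin{equation}\label{ram}
|\lambda_f(n)|\le\tau(n),\qquad
\lambda_f(n)\lambda_f(n')=\sum_{\fa\mid(n,n')}\lambda_f(nn'\fa^{-2})
\end{equation}
for $n,n'$ prime to the level. The inequality is the Ramanujan conjecture \cite{Del74,Bla06}.

The operators $A_n=\sum_{s\in S(n)}\rho_\ell(s)$ are self-adjoint and vanish on the orthogonal complement of the $C$-fixed vectors. On the $C$-fixed vectors, $A_n/w$ is the Hecke operator of $\cO$. For $\ell\ge3$ the Jacquet--Langlands correspondence \cite{JL70} gives a joint eigenbasis of that space, with eigenvalues
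\begin{equation}\label{jl}
w\Nm(n)^{1/2}\lambda_f(n),\qquad f\in\mathcal H_\ell .
\end{equation}
Here $\mathcal H_\ell$ is a multiset of newforms of type $\ell$ and level dividing $\fn$, in which \emph{the multiplicity of a newform depends only on its level}.

Indeed, for an Eichler order a newform of level $\mathfrak m$ occurs $\tau(\fn/\mathfrak m)$ times if the discriminant of $D$ divides $\mathfrak m$, and does not occur otherwise. For the Lipschitz order, $\fn=(4)$ and the unit group at $2$ is $1+\mathfrak P$, where $\mathfrak P$ is the maximal ideal of the local maximal order. The irreducible representations of $D_2^\times/\Q_2^\times$ trivial on this group are the two unramified characters and one representation of dimension two. They correspond to the representations of $PGL_2(\Q_2)$ of conductor $2$ and $4$ respectively. So newforms of level $2$ occur once, and those of level $4$ twice.

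\subsection{The covariance as a trace}

In terms of $\theta=d(x,1)\in[0,\pi/2]$, the character of $\rho_\ell$ is $\chi_\ell=\sin\ell\theta/\sin\theta$, and Haar measure is $\frac4\pi\sin^2\theta\,d\theta$. The indicator function of the ball of radius $\eps$ about $1$ is therefore $\sum_\ell b_\eps(\ell)\chi_\ell$, where
\[
b_\eps(y)=\frac4\pi\int_0^\eps\sin y\theta\,\sin\theta\,d\theta,
\qquad b_\eps(\ell)\ll\min(\ell\eps^3,\eps/\ell).
\]
Take two radii $\eps,\eps'$ with volumes $V,V'$, and put $h=b_\eps b_{\eps'}$. Then
\begin{equation}\label{hsum}
\sum_\ell|h(\ell)|\ll\eps\,\eps'^2 .
\end{equation}
If $\eps'\le\eps$, the same bound for $b$ and Parseval's identity give
\begin{equation}\label{hbounds}
h(\ell)\ll\min(\ell\eps^5,\eps^2/\ell^2),\qquad
\sum_{\ell\ge3}h(\ell)=(1-V)V'.
\end{equation}

By Schur orthogonality, $\int\chi_\ell(s^{-1}x)\chi_{\ell'}(s'^{-1}x)\,d\mu(x)$ equals $\chi_\ell(s^{-1}s')/\ell$ if $\ell=\ell'$, and $0$ otherwise. Sum over $s\in S(n)$ and $s'\in S(n')$. The term $\ell=1$ is the product of the means, so \eqref{jl} gives
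\begin{equation}\label{cov}
\Cov(Z_{S(n),\eps},Z_{S(n'),\eps'})
=w^2\Nm(nn')^{1/2}\sum_{\ell\ge3}\frac{h(\ell)}\ell\sum_{f\in\mathcal H_\ell}\lambda_f(n)\lambda_f(n').
\end{equation}
As $|\mathcal H_\ell|\le\ell$, we get from \eqref{ram} and \eqref{hsum}, for any two radii,
\begin{equation}\label{trivial}
\Cov(Z_{S(n),\eps},Z_{S(n'),\eps'})\ll\tau(n)\tau(n')\Nm(nn')^{1/2}\eps\,\eps'^2 .
\end{equation}
For $n=n'$ and $\eps=\eps'$ this is the estimate used in \cite{PS18}. To go further we must evaluate
\[
\mathcal T(\nu)=\sum_{\ell\ge3}\frac{h(\ell)}\ell\sum_{f\in\mathcal H_\ell}\lambda_f(\nu).
\]

\section{Traces and Kloosterman sums}\label{traces}

In this section $0<\eps'\le\eps\le1/2$. Let $\square(\nu)$ be $1$ if the ideal $(\nu)$ is a square, and $0$ otherwise.

\begin{prop}\label{trace}
For $0<\delta<1$ there is $\eta>0$ such that, for admissible $\nu$ with $\Nm\nu\le\eps^{-8+\delta}$,
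\[
\mathcal T(\nu)=\frac{\square(\nu)\,V'}{w\Nm(\nu)^{1/2}}+O(\eps^{3+\eta}).
\]
\end{prop}

\subsection{The Petersson formula}

Fix an ideal $M\mid\fn$. Let $\mathcal F_\ell$ be the set of newforms of type $\ell$ and level dividing $M$, so that $|\mathcal F_\ell|\ll\ell$. For $f\in\mathcal F_\ell$ put
\[
L_f(s)=\sum_{(\fa,M)=1}\frac{\lambda_f(\fa^2)}{\Nm(\fa)^s}
=\frac{L^{(M)}(s,\sym^2f)}{\zeta_K^{(M)}(2s)},
\]
where the superscript omits the Euler factors at $M$. For $\ell\ge3$ and totally positive $m,\nu\in R$ prime to $M$, the Petersson formula of level $M$ reads
\begin{equation}\label{pet}
\sum_{f\in\mathcal F_\ell}\frac{c_f\,\lambda_f(m)\lambda_f(\nu)}{\ell\,L_f(1)}
=\one_{(m)=(\nu)}+(-1)^{\frac{\ell-1}2}c_K\sum_{0\ne c\in M}\frac{\mathrm{Kl}(m,\nu;c)}{\Nm c}J_\ell(x_1)J_1(x_2).
\end{equation}
Here $x_j=a_j\sqrt{m_j\nu_j}/|c_j|$, the subscript $j$ on $m,\nu,c$ denoting the $j$-th real embedding. The factor $J_1(x_2)$ is absent if $K=\Q$. The constants $a_j>0$ and $c_K$ depend only on $K$, and $c_f>0$ depends only on $K$, $M$ and the level of $f$. The Kloosterman sums satisfy Weil's bound, which we use in the weak form
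\begin{equation}\label{weil}
\mathrm{Kl}(m,\nu;c)\ll_\kappa\Nm(m)^{1/2}\Nm(c)^{1/2+\kappa}\qquad(\kappa>0).
\end{equation}
See \cite[Ch.~14]{IK04} for $\Q$ and \cite{Tro11} for totally real fields. The sum over totally positive units in the latter has been absorbed into the sum over $c$.

These sources state the left side of \eqref{pet} for an orthonormal basis of cusp forms, so we verify the shape of the weights (compare \cite[\S2]{ILS00}). For $f$ of level exactly $M$ it is the Rankin--Selberg formula for $\langle f,f\rangle$, since at a prime $\fp\mid M$ the value $\lambda_f(\fp)^2\in\{0,1/\Nm\fp\}$ is determined by the level.

For $f$ of smaller level, the weight is multiplied by a constant and by the first diagonal entry of the inverse Gram matrix of the normalized translates of $f$. This entry factors over primes. Suppose that $\fp$, of norm $p$, divides $M$ but not the level of $f$. Translates one and two steps apart have inner products
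\[
\phi_1=\frac{\sqrt p\,\lambda_f(\fp)}{p+1},\qquad
\phi_2=\frac{(p+1)\phi_1^2-1}p .
\]
The entry is then $(1-\phi_1^2)^{-1}$ if $\fp\,\|\,M$, and $(1-p^{-2})^{-1}(1-\phi_1^2)^{-1}$ if $\fp^2\,\|\,M$. In both cases it cancels, up to a constant, the Euler factor omitted from $L_f(1)$, which is
\[
\sum_{j\ge0}\lambda_f(\fp^{2j})p^{-j}=(1+1/p)^{-1}(1-\phi_1^2)^{-1}.
\]
The remaining case is that of level $2$ inside level $4$. There the inner product is $\pm1/2$ and the entry is $4/3$.

\subsection{Summing over the weight}

Put $\psi(y)=\min(y,y^{-1/2})$, so that $J_1\ll\psi$.

\begin{lem}\label{bessel}
For $x>0$ we have $\displaystyle\sum_{\ell\ge3}(-1)^{\frac{\ell-1}2}h(\ell)J_\ell(x)\ll\eps^4\psi(\eps^2x)$.
\end{lem}

\begin{proof}
We have $b_\eps(y)=\int g_\eps(\theta)e^{iy\theta}d\theta$ with $g_\eps(\theta)=\frac2{\pi i}\sin\theta\cdot\one_{|\theta|\le\eps}$. Hence $h(y)=\int g(\theta)e^{iy\theta}d\theta$ with $g=g_\eps*g_{\eps'}$. The function $g$ is even and supported in $[-2\eps,2\eps]$. Its supremum and total variation are $O(\eps^3)$, and $\int g=h(0)=0$. The Jacobi--Anger expansion gives
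\[
2\sum_{\ell\ge1}(-1)^{\frac{\ell-1}2}h(\ell)J_\ell(x)=\int g(\theta)\sin(x\cos\theta)\,d\theta .
\]
Subtracting $\sin x$ from $\sin(x\cos\theta)$ shows that the integral is $O(\eps^6x)$. The second derivative test shows that it is $O(\eps^3x^{-1/2})$. The term $\ell=1$ is $O(\eps^6\psi(x))$, which obeys both bounds.
\end{proof}

\begin{lem}\label{harmonic}
For $m,\nu$ as in \eqref{pet} and $0<\kappa<1/4$,
\[
\sum_{\ell\ge3}\frac{h(\ell)}\ell\sum_{f\in\mathcal F_\ell}\frac{c_f\,\lambda_f(m)\lambda_f(\nu)}{L_f(1)}
=(1-V)V'\,\one_{(m)=(\nu)}+O_\kappa\bigl(\eps^5\Nm(m)\Nm(\nu)^{1/4+\kappa}\bigr).
\]
\end{lem}

\begin{proof}
Multiply \eqref{pet} by $h(\ell)$ and sum. The diagonal is given by \eqref{hbounds}. The double sum over $\ell$ and $c$ converges absolutely, by \eqref{weil} and $|J_\ell(x)|\le\min(x,1)$. By Lemma~\ref{bessel} it is
\begin{equation}\label{csum}
\ll\eps^4\Nm(m)^{1/2}\sum_{c\ne0}\Nm(c)^{-1/2+\kappa}\,\psi(\eps^2x_1)\psi(x_2),
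\end{equation}
where the last factor is absent for $K=\Q$.

Put $Q=\eps^2\Nm(m\nu)^{1/2}$. If $K$ is quadratic, let $c$ run over the generators of one ideal. The product $y=\eps^2x_1x_2\asymp Q/\Nm c$ stays fixed, while $x_2$ runs through a geometric progression. There are $O(1+|\log y|)$ terms with $\eps^2x_1$ and $x_2$ on the same side of $1$, and for each of them $\psi(\eps^2x_1)\psi(x_2)=\psi(y)$. The other terms are smaller and decay geometrically. So for all three fields, the sum over $c$ in \eqref{csum} is
\[
\ll\sum_{\mathfrak c}\Nm(\mathfrak c)^{-1/2+\kappa}\Bigl(1+\Bigl|\log\frac Q{\Nm\mathfrak c}\Bigr|\Bigr)\psi\Bigl(\frac Q{\Nm\mathfrak c}\Bigr)\ll Q^{1/2+\kappa},
\]
where $\mathfrak c$ runs over nonzero ideals. This gives the stated error.
\end{proof}

\subsection{Removing the harmonic weights}

No $f\in\mathcal F_\ell$ is dihedral. A form of squarefree level other than $1$ has a Steinberg component. A dihedral form of level $1$ would require a quadratic extension of $K$ unramified at all finite places, and a holomorphic dihedral form of level $4$ over $\Q$ has odd weight. Thus $\sym^2f$ is cuspidal on $GL_3$ \cite{GJ78}, with analytic conductor $\ell^{O(1)}$. It determines $f$ up to a quadratic twist \cite{Ram00}, so the map $f\mapsto\sym^2f$ has bounded fibers on our family.

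We use two further results. The first is the bound of Hoffstein and Lockhart \cite{HL94} (for totally real fields see \cite[Lemma~3]{BH10}):
\begin{equation}\label{hl}
L_f(1)^{-1}\ll_\kappa\ell^\kappa\qquad(\kappa>0).
\end{equation}
The second is the density estimate of Thorner and Zaman \cite[Theorem~1.2]{TZ21}. Consider the unitary cuspidal representations of $GL_3$ over $K$ with trivial central character and analytic conductor at most $X$. The total number of zeros of their $L$-functions with $\Re s>\beta$ and $|\Im s|\le H$ is
\begin{equation}\label{density}
\ll(XH^2)^{c_0(1-\beta)}\qquad(X,H\ge1,\ 0\le\beta\le1),
\end{equation}
where $c_0$ is an absolute constant.

\begin{proof}[Proof of Proposition~\ref{trace}]
Put $Y=\eps^{-\delta/16}$ and
\[
P_f=\sum_{(\fa,M)=1}\frac{\lambda_f(\fa^2)}{\Nm\fa}e^{-\Nm\fa/Y}
=\frac1{2\pi i}\int_{(1)}L_f(1+s)\Gamma(s)Y^s\,ds .
\]
By \eqref{ram}, both $P_f$ and $\lambda_f(\nu)$ are $O(\eps^{-o(1)})$ for every $f$.

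Consider the forms with $\ell\le\eps^{-2}$. Call such a form \emph{exceptional} if $L(s,\sym^2f)$ has a zero with $\Re s>1-2\alpha$ and $|\Im s|\le1/\eps$. By \eqref{density} we can fix an absolute constant $0<\alpha<1/4$ for which there are $O(1/\eps)$ exceptional forms. For the other forms, the Borel--Carath\'eodory and three circles theorems give
\[
L(s,\sym^2f)\ll\eps^{-o(1)}\qquad\text{for }\Re s\ge1-\alpha,\ |\Im s|\le1/(2\eps).
\]
Move the contour to $\Re s=-\alpha$, using convexity and the decay of the gamma function at greater heights. With \eqref{hl} we obtain, for these forms,
\[
P_f/L_f(1)=1+O(Y^{-\alpha}\eps^{-o(1)}).
\]

Now compare
\[
\Sigma_M(\nu)=\sum_{\ell\ge3}\frac{h(\ell)}\ell\sum_{f\in\mathcal F_\ell}c_f\lambda_f(\nu)
\qquad\text{with}\qquad
\Sigma'_M(\nu)=\sum_{\ell\ge3}\frac{h(\ell)}\ell\sum_{f\in\mathcal F_\ell}c_f\lambda_f(\nu)\frac{P_f}{L_f(1)} .
\]
By \eqref{hsum}, \eqref{hbounds} and \eqref{hl}, and up to factors $\eps^{-o(1)}$, the contributions to their difference are as follows:
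\begin{itemize}
\item $\eps^3Y^{-\alpha}$ from the non-exceptional forms with $\ell\le\eps^{-2}$;
\item $\eps^{-1}\cdot\eps^5=\eps^4$ from the exceptional forms;
\item $\sum_{\ell>\eps^{-2}}\eps^2\ell^{-2+o(1)}=\eps^{4-o(1)}$ from the remaining weights.
\end{itemize}
In $\Sigma'_M$ we expand $P_f$ and apply Lemma~\ref{harmonic} with $(m)=\fa^2$. The diagonal occurs only for $\fa^2=(\nu)$. Since $(1-e^{-a/Y})/a\le1/Y$, we get
\[
\Sigma'_M(\nu)=\frac{\square(\nu)V'}{\Nm(\nu)^{1/2}}
+O\bigl(\eps^3/Y+\eps^6+Y^2\eps^{5-o(1)}\Nm(\nu)^{1/4}\bigr).
\]
The last error is at most $\eps^{3+\delta/8-o(1)}$. Hence, with $\eta=\alpha\delta/32$,
\[
\Sigma_M(\nu)=\square(\nu)V'\Nm(\nu)^{-1/2}+O(\eps^{3+\eta})\qquad\text{for every }M\mid\fn .
\]

The numbers $c_f$ are positive and depend only on $M$ and the level of $f$. So the $\Sigma_M$ are obtained from the corresponding sums over newforms of exact level by a fixed invertible triangular matrix. The multiplicities in $\mathcal H_\ell$ also depend only on the level, so $\mathcal T$ is a fixed linear combination of the $\Sigma_M$. Therefore
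\[
\mathcal T(\nu)=c_\cO\,\square(\nu)V'\Nm(\nu)^{-1/2}+O(\eps^{3+\eta}),
\]
with $c_\cO$ depending only on $\cO$. To find $c_\cO$, take $n=n'=1$ and $\eps'=\eps\to0$ in \eqref{cov}. The balls about the points of $C$ are then disjoint, so $w^2\mathcal T(1)=wV-w^2V^2$. Thus $c_\cO=1/w$.
\end{proof}

\section{Strong approximation at the mean spacing}\label{strong}

\subsection{The variance}

We prove Theorem~\ref{main} for two sets and two radii.

\begin{thm}\label{covthm}
For every $\delta>0$ there is $\eta>0$ with the following property. Suppose that $S=S'=S(n)$, or that each of $S,S'$ is one of the sets $\Gamma_t,\Gamma_{\le t}$ $(t\ge0)$ for the same $\varpi$. If $\eps'\le\eps\le1/2$ and $|S||S'|\le\eps^{-8+\delta}$, then
\[
\Cov(Z_{S,\eps},Z_{S',\eps'})=V'\,|S\cap S'|+O\bigl(|S|^{1/2}|S'|^{1/2}\eps^{3+\eta}\bigr).
\]
\end{thm}

\begin{proof}
We may assume $\delta<1$. Let $\Nm(nn')\le\eps^{-8+\delta}$. By \eqref{cov} and the Hecke relation in \eqref{ram},
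\[
\Cov(Z_{S(n),\eps},Z_{S(n'),\eps'})=w^2\Nm(nn')^{1/2}\sum_{\fa\mid(n,n')}\mathcal T(nn'\fa^{-2}).
\]
Apply Proposition~\ref{trace} to each term. There are at most $\eps^{-o(1)}$ terms, and the power saving absorbs this factor. After halving $\eta$, the covariance is
\[
\square(nn')\,w\,\sigma\bigl((n,n')\bigr)V'+O\bigl(\Nm(nn')^{1/2}\eps^{3+\eta}\bigr).
\]
If $n=n'$, or if both are powers of $\varpi$, the coefficient of $V'$ is $|S(n)\cap S(n')|$. Both the covariance and $|S\cap S'|$ are bilinear in the indicator functions of $S$ and $S'$. The theorem follows from \eqref{spheres}, since $\Nm n\le|S(n)|$ and $q^t\le|\Gamma_t|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $V$ is bounded below then $N$ is bounded, and there is nothing to prove. For small $V$ the hypothesis gives $N^2\le\eps^{-8+\delta}$. Take $S=S'$ and $\eps=\eps'$ in Theorem~\ref{covthm}.
\end{proof}

\subsection{Covering and pairs}

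\begin{proof}[Proof of Corollary~\ref{cover}]
The lower bound is the union bound. Write $Z=Z_{S,\eps}$. The Cauchy--Schwarz inequality gives $\lambda^2\le(1-u)(\lambda^2+\Var Z)$, that is,
\[
u\le\frac{\Var Z}{\lambda^2+\Var Z}.
\]
If $N\le V^{-5/4}$, Theorem~\ref{main} yields
\begin{equation}\label{small}
u\le\frac{1+O(V^\eta)}{1+\lambda},
\end{equation}
and here $V\le N^{-4/5}$. If $N>V^{-5/4}$, then $\lambda>N^{1/5}$, and \eqref{trivial} yields
\begin{equation}\label{large}
u\ll N^{o(1)}/\lambda\ll N^{-1/6}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pairs}]
Let $\eta$ be given by Theorem~\ref{covthm} with $\delta=1$. Put $\eps'=r^{1+\eta/6}$ and $\eps=r\pm\eps'$, so that $NV\to s$. Then
\[
\frac1{V'}\sum_{y,y'\in S}\mu\bigl(B_\eps(y)\cap B_{\eps'}(y')\bigr)
=\frac1{V'}\int_G Z_{S,\eps}Z_{S,\eps'}\,d\mu
=N^2V+N+O(Nr^{\eta/2}).
\]
The terms with $y=y'$ contribute exactly $N$. Each other pair contributes a number in $[0,1]$, which is $1$ if $d(y,y')\le\eps-\eps'$ and $0$ if $d(y,y')>\eps+\eps'$. The two choices of sign therefore bound the required count from above and from below by $(s+o(1))N$.
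\end{proof}

\section{Super Golden Gates}\label{gates}

\subsection{Examples}\label{examples}

The Pauli, tetrahedral, octahedral and icosahedral sets are constructed in \cite[\S4]{PS18} from the orders in our table, with $C$ the full projective unit group. In each case $\langle C,T\rangle$ is transitive on the tree and contains the stabilizer of the origin. So it equals $\Gamma$, and the $T$-count is the distance moved. For the usual Clifford plus $T$ gates the same holds with $\varpi=2+\sqrt2$; see \cite{Sar15}.

It remains to identify the minimal Clifford set. Let $\Gamma^*$ be the usual Clifford plus $T$ group, and let $C_{24}$ be the Clifford group. Write $T_0=\mathrm{diag}(1,e^{i\pi/4})$, and let $X$ be the bit flip. The set in question consists of a subgroup $C_3\subset C_{24}$ of order $3$ and the involution $T_0X$.

Let $\fp$ be one of the two primes of $\mathbb Z[\sqrt2]$ of norm $7$. Reduction modulo $\fp$ makes $\Gamma^*$ act on $\mathbb P^1(\mathbb F_7)$. The stabilizer $\Gamma(\fp,z)$ of a point $z$ is the group $\Gamma$ attached to an Eichler order of level $\fp$. An involution of $C_{24}$ lifts to a square root of $-1$, so it has no fixed point. This has two consequences.

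First, $C_{24}$ is transitive on the eight points, with stabilizers of order $3$. Hence the Eichler order has class number one, and $w=3$.

Second, consider the dihedral group $\langle T_0,X\rangle$ of order $16$. Its Clifford subgroup $\langle T_0^2,X\rangle$ acts simply transitively on the eight points. So each point is fixed by exactly one of the four involutions $T_0^{2j+1}X$. All of these invert the same edge at the origin.

Now let $z$ be one of the two points fixed by $C_3$. Since $C_3$ permutes the three edges at the origin transitively, it generates $\Gamma(\fp,z)$ together with the involution just found. By strong approximation, the four choices of $(\fp,z)$ give four different groups, and so four different involutions. One of them is $T_0X$. This justifies the second row of the table.

\subsection{The mean $T$-count}

\begin{proof}[Proof of Corollary~\ref{tcount}]
Put $\lambda_t=V|\Gamma_{\le t}|$. We have $\int t_\eps\,d\mu=\sum_{t\ge0}u(\Gamma_{\le t},V)$, which is at least $m(\eps)$. By \eqref{large}, the terms with $|\Gamma_{\le t}|>V^{-5/4}$ sum to $o(1)$. There are $O(\log(1/V))$ other terms, and to these we apply \eqref{small}.

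Define the nonnegative Lipschitz function
\[
\varphi(y)=\frac1{1+y}-\max(0,1-y).
\]
Since $\lambda_t=aq^t+O(V)$ with $a>0$ independent of $t$, we obtain
\[
\int_Gt_\eps\,d\mu-m(\eps)\le\Phi(a)+o(1),\qquad
\Phi(a)=\sum_{j\in\mathbb Z}\varphi(aq^j).
\]
We have $\Phi(qa)=\Phi(a)$. Moreover $\Phi$ is convex on $[1,q]$, because $\varphi$ is convex on each of $[0,1]$ and $[1,\infty)$. Its maximum is therefore
\[
\Phi(1)=\frac12+\sum_{j\ge1}\bigl(\varphi(q^j)+\varphi(q^{-j})\bigr)
=\frac12+\sum_{j\ge1}q^{-j}=\frac12+\frac1{q-1}.
\]
For the last assertion, a group of order at most $60$ and an involution give at most $60^2\cdot59^{t-1}$ elements of $T$-count $t\ge1$. This is $|\Gamma_t|$ for the icosahedral gates, and $\frac12+\frac1{58}=\frac{15}{29}$.
\end{proof}

\subsection{A zero-one law}

\begin{proof}[Proof of Corollary~\ref{khin}]
The convergent case is the Borel--Cantelli lemma. In the divergent case we may replace $\eps_t$ by $\min(\eps_t,q^{-t/3})$, which preserves divergence, and we may discard finitely many $t$. Put $Z_t=Z_{\Gamma_t,\eps_t}$. Its mean is $e_t\asymp q^t\eps_t^3$. Let $\eta<1/10$ be as in Theorem~\ref{covthm} with $\delta=1$, and let $t\le t'$.

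If $t\ge(1-\eta/3)t'$, both radii are at most $q^{-t/3}$, and that theorem gives
\[
\Cov(Z_t,Z_{t'})-\one_{t=t'}\,e_t\ll q^{(t'-t)/2-\eta t/3}\ll q^{-\eta t'/10}.
\]
If $t<(1-\eta/3)t'$, then \eqref{trivial} gives
\[
\Cov(Z_t,Z_{t'})\ll t'^2q^{(t+t')/2}\eps_t\eps_{t'}^2
\le t'^2q^{(t-t')/6}\le t'^2q^{-\eta t'/18}.
\]
These errors are summable over all pairs $t\le t'$. Hence $\sum_{t\le L}Z_t$ has mean $E_L=\sum_{t\le L}e_t\to\infty$ and variance $E_L+O(1)$. By Chebyshev's inequality it exceeds $E_L/2$ outside a set of measure $O(1/E_L)$. Therefore $\sum_tZ_t(x)=\infty$ for almost every $x$.
\end{proof}

\end{document}
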